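\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{(#1)}\ }

\begin{document}

\title{Embedding hyperedge-colorings into factorizations of twice the order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two results on extending an arbitrary hyperedge-coloring of the complete $h$-uniform hypergraph $K_m^h$ to an $r$-factorization of $K_n^h$.

The first settles the case $h=3$: the obvious degree and divisibility conditions suffice whenever $n\ge 2m$. Previous results needed $n$ to be about $(2+\sqrt2)m$.

The second reaches the same bound $n\ge2m$ for every $h\ge4$, provided that $n$ is large in terms of $h$. Here the best previous bound was about $(h-1)m/\ln 2$.

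The bound $2m$ is best possible for every $h$. Both results allow repeated hyperedges and factors of different degrees.
\end{abstract}

\keywords{embedding, factorization, complete uniform hypergraphs, detachments, Baranyai's theorem}
\maketitle

\section{Introduction}

Let $\lambda K_n^h$ be the hypergraph on $n$ vertices in which each set of $h$ vertices is joined by $\lambda$ hyperedges. For positive integers $\mathbf r=(r_1,\dots,r_k)$, an \emph{$\mathbf r$-factorization} of $\lambda K_n^h$ is a coloring of its hyperedges with colors $1,\dots,k$ in which every vertex lies in exactly $r_j$ hyperedges of color $j$. It is an \emph{$r$-factorization} if every $r_j$ equals $r$. A hyperedge-coloring of $\lambda K_m^h$ can be \emph{embedded} if it is the restriction of such a factorization to $m$ of the vertices.

Baranyai \cite{Bar} proved that $K_n^h$ has a $1$-factorization whenever $h\mid n$, and Cameron \cite{Cam} asked which partial $1$-factorizations can be completed. We study the following form of his question.
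\begin{itemize}
\item[] How large must $n$ be so that every coloring of $\lambda K_m^h$ satisfying the obvious degree and divisibility conditions can be embedded?
\end{itemize}

The most is known when the given color classes are regular. H\"aggkvist and Hellgren \cite{HH} proved that a $1$-factorization of $K_m^h$ can be embedded in a $1$-factorization of $K_n^h$, $n>m$, exactly when $h\mid n$ and $n\ge2m$. Bahmanian and Newman \cite{BN} extended this to $r$-factorizations under a further arithmetic condition. For regular classes with degrees depending on the color, Bahmanian \cite{B26} recently obtained the bounds $n\ge2m$ for $h=3$ and $n\ge(h-1)m$ for $h\ge4$.

For arbitrary colorings, the bound $2m$ was known only for graphs \cite{Cru,RW}. For $h=3$, Bahmanian and Rodger \cite{BR} proved that $n>2m+(-1+\sqrt{8m^2-16m-7})/2$ suffices, which is roughly $n>3.41m$. Bahmanian \cite{B19} treated $h=4,5$, and Bahmanian and Johnsen \cite{BJ} proved that $n\ge(h-1)(2m-1)$ suffices for all $h$. The best general bound to date,
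\[
n>\frac{m-1}{1-2^{1/(1-h)}}+h-1,
\]
is due to Wang, Feng and Wang \cite{WFW}. It gives about $3.41m$, $4.85m$ and $6.29m$ for $h=3,4,5$. They suggested that the true bound might be $2m$.

In Section \ref{s3} we prove this for $h=3$ and all $m$, $\lambda$ and $\mathbf r$ (see Theorem \ref{three}). Lemma \ref{sharp} shows that $2m$ cannot be replaced by $2m-1$ for any $h$. In Section \ref{s4} we prove the bound $2m$ for each $h\ge4$ and all $n\ge n_0(h)$, again for all $\lambda$ and $\mathbf r$ (see Theorem \ref{all}). Thus for each $h\ge4$ only finitely many pairs $(m,n)$ remain undecided. We do not settle these, and we give no explicit value of $n_0(h)$.

As in \cite{BR}, we first color the intersections of the new hyperedges with the old vertex set, and then detach the new vertices. The earlier bounds for arbitrary colorings come from doing the first step greedily. For $h=3$ we use two recoloring arguments instead, which borrow from Vizing's fans \cite{Viz} and Haxell's alternating trees \cite{Hax}. For $h\ge4$ we construct a fractional solution, round it by the theorem of Pippenger, Spencer and Kahn \cite{PS,Kahn}, and remove the error by local exchanges, in the manner of the absorption method.

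The hyperedges on the old vertices need not all be colored (see Lemma \ref{half}). In this form the results are hypergraph analogues of Evans' theorem \cite{Ev} that a partial latin square of order $m$ can be embedded in a latin square of every order $n\ge2m$.

\section{Detachments and traces}\label{s2}

In this section $3\le h\le m$ and $n\ge2m$, and $\lambda K_m^h$ is a colored hypergraph with vertex set $M$. Let $e_j$ be the number of its hyperedges of color $j$, and let $d_j(v)$ be the number of these that contain $v$. The coloring is \emph{admissible} if
\begin{itemize}
\item[(i)] $h\mid r_jn$ for $1\le j\le k$,
\item[(ii)] $\sum_j r_j=\lambda\binom{n-1}{h-1}$, and
\item[(iii)] $d_j(v)\le r_j$ for all $v\in M$ and $1\le j\le k$.
\end{itemize}
Throughout the paper we write
\[
N=n-m,\quad \Delta=\lambda\binom{n-1}{h-1},\quad d=\lambda\binom{m-1}{h-1},\quad \mu_i=\lambda\binom N{h-i},\quad T_j=\frac{r_jn}h-e_j .
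\]
Since $(n-i)/(m-i)\ge2$ for $1\le i<h$, and by Vandermonde's identity,
\begin{equation}\label{basic}
\Delta\ge2^{h-1}d,\qquad \sum_{i=1}^{h-1}\binom{m-1}{i-1}\mu_i=\Delta-d .
\end{equation}

\begin{lemma}\label{half}
Let $m=\lfloor n/2\rfloor$ and assume \textup{(i)} and \textup{(ii)}. Any coloring of some of the hyperedges of $\lambda K_m^h$ that satisfies \textup{(iii)} extends to an admissible coloring of all of them.
\end{lemma}

\begin{proof}
Color greedily. If no color can be given to a hyperedge $e$, then $\sum_{v\in e}d_j(v)\ge r_j$ for every $j$. Summing over $j$ gives $h(d-1)\ge\Delta$, contrary to \eqref{basic}.
\end{proof}

We may therefore always assume that $N\in\{m,m+1\}$.

For each $S\subseteq M$ with $1\le|S|\le h-1$, take $\mu_{|S|}$ copies of $S$ and call them \emph{traces}. They stand for the hyperedges of $\lambda K_n^h$ that meet $M$ in $S$. The next lemma is a case of Bahmanian's detachment theorem \cite{B12}; for $h=3$ compare \cite[Theorem 4.1]{BR}. We include the short proof, which is Baranyai's flow argument.

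\begin{lemma}\label{detach}
An admissible coloring can be embedded in an $\mathbf r$-factorization of $\lambda K_n^h$ if the traces can be colored so that, for each $j$,
\begin{itemize}
\item[(D1)] every $v\in M$ lies in exactly $r_j-d_j(v)$ traces of color $j$, and
\item[(D2)] at most $T_j$ traces have color $j$.
\end{itemize}
\end{lemma}

\begin{proof}
To the old hyperedges and the traces add copies of the empty set, until exactly $r_jn/h$ sets have color $j$. There are then $\lambda\binom nh$ sets in all, so $\mu_0$ of them are empty.

We insert the new vertices one at a time. When $t$ of them remain, we require that each set $S$ of at most $h$ of the other vertices occurs $\lambda\binom t{h-|S|}$ times, and that $\sum(h-|S|)=r_jt$ over the sets of color $j$. This holds for $t=N$. For $t\ge1$, give each occurrence of $S$ the weight $(h-|S|)/t\in[0,1]$. Color $j$ has total weight $r_j$, and the occurrences of $S$ have total weight $\lambda\binom{t-1}{h-|S|-1}$.

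Regard the occurrences as the edges of a bipartite multigraph between colors and sets. By integrality of flows, there are weights in $\{0,1\}$ with the same totals. Add the next vertex to the occurrences of weight $1$. It has degree $r_j$ in color $j$, and the requirements hold for $t-1$. At $t=0$ we have the factorization.
\end{proof}

In Section \ref{s4} we also need the following result.

\begin{theorem}[Pippenger and Spencer \cite{PS}, Kahn \cite{Kahn}]\label{kahn}
For all $h$ and $\eps>0$ there is a $\delta>0$ such that the following holds for all large $D$. Suppose that a hypergraph, possibly with repeated hyperedges, has hyperedges of size at most $h$, that each vertex lies in at most $D$ hyperedges, and that each pair of vertices lies in at most $\delta D$ hyperedges. Then its hyperedges can be partitioned into at most $(1+\eps)D$ matchings.
\end{theorem}

\section{Embedding colorings of 3-uniform hypergraphs}\label{s3}

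In this section we prove the bound $2m$ for $h=3$, and then show that it cannot be lowered.

\begin{theorem}\label{three}
Let $m\ge3$ and $n\ge2m$. A $k$-hyperedge-coloring of $\lambda K_m^3$ can be embedded in an $\mathbf r$-factorization of $\lambda K_n^3$ if and only if
\begin{itemize}
\item[(i)] $3\mid r_jn$ for $1\le j\le k$,
\item[(ii)] $\sum_jr_j=\lambda\binom{n-1}2$, and
\item[(iii)] $d_j(v)\le r_j$ for each vertex $v$ and $1\le j\le k$.
\end{itemize}
\end{theorem}

\begin{proof}
In an $\mathbf r$-factorization color $j$ has $r_jn/3$ hyperedges, which gives (i). Conditions (ii) and (iii) follow by considering the hyperedges at one vertex.

For the sufficiency, assume that $N\in\{m,m+1\}$. Put $\mu=\mu_2=\lambda N$ and $s=\mu_1=\lambda\binom N2$, so that $\Delta=d+\mu(m-1)+s$. The traces of size two form the multigraph $G=\mu K_m$. We call a $2$-subset of $M$ a \emph{pair}, and its $\mu$ copies in $G$ \emph{edges}.

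Given a coloring of $G$, let $f_j$ be the number of edges of color $j$. Let $g_j(v)$ be $r_j-d_j(v)$ minus the number of such edges at $v$, and put $g_j=\sum_vg_j(v)$. The coloring is \emph{feasible} if all $g_j(v)\ge0$, and $j$ has \emph{room} at $v$ if $g_j(v)>0$. As $\sum_jg_j(v)=s$, a feasible coloring extends to the traces of size one so that (D1) holds. Condition (D2) then says that $\ell_j:=T_j-f_j-g_j\ge0$. From $3e_j+2f_j+g_j=r_jm$ we obtain
\begin{equation}\label{ell}
\ell_j=f_j+2e_j-\frac{r_j(2m-N)}3,\qquad g_j=r_j\tau+e_j-2\ell_j,\qquad\text{where }\tau=\frac{2N-m}3\ge\frac m3 .
\end{equation}
So we need a feasible coloring with all $\ell_j\ge0$. Step (I) constructs one for $m\le6$. For $m\ge7$, step (II) finds a feasible coloring and step (III) adjusts it.

\step{I} Let $m\le6$. Put $\nu=\lfloor m/2\rfloor$, $k_j=\max\{0,r_j-e_j\}$ and $L_j=\max\{0,r_j(2m-N)/3-2e_j\}$. Since $m/3\le\min\{2,\nu\}$, we have $L_j\le\nu k_j$. Since $3e_j\le r_jm$,
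\[
\sum_jL_j\le\frac{2m-N}m\sum_j\Big(\frac{r_jm}3-e_j\Big)=\frac{\mu(2m-N)(2m+N-3)}6\le\mu\binom m2 .
\]
Also
\[
\sum_j\nu k_j\ge\lambda\nu\left(\binom{n-1}2-\binom m3\right)\ge\mu\binom m2 .
\]
For $N=m=3,4,5,6$ the last inequality, divided by $\lambda$, reads $9\ge9$, $34\ge24$, $52\ge50$, $105\ge90$. Passing to $N=m+1$ adds $\nu(2m-1)$ on the left and only $\binom m2$ on the right. Hence there are integers $f_j$ with $L_j\le f_j\le\nu k_j$ and sum $|E(G)|$.

The multigraph $G$ decomposes into matchings of size $\nu$. An exchange along an alternating path transfers one edge from a larger matching to a smaller, possibly empty, one. So $G$ decomposes into matchings of any prescribed sizes that are at most $\nu$ and sum to $|E(G)|$ (see \cite{FF}). Give color $j$ to $k_j$ matchings of total size $f_j$. This is feasible because $k_j\le r_j-d_j(v)$, and $\ell_j\ge0$ because $f_j\ge L_j$.

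\step{II} Let $m\ge7$. Replace color $j$ by \emph{layers} $(j,1),\dots,(j,r_j)$, and call $v$ \emph{blocked} in $(j,i)$ if $d_j(v)\ge i$. There are $\Delta$ layers, and each vertex is blocked in $d$ of them. Two vertices $x,y$ are both blocked in $\sum_j\min\{d_j(x),d_j(y)\}\ge\lambda(m-2)$ layers. A \emph{packing} assigns some edges of $G$ to layers so that each layer receives a matching that avoids its blocked vertices. A packing of all edges gives a feasible coloring. Suppose instead that a largest packing omits a copy of the pair $p_0$.

A \emph{slot} $(v,b)$ consists of a vertex and a layer. It is \emph{vacant} if $v$ is neither blocked nor covered in $b$. Let $P$ be a packing and $Q$ a set of its vacant slots. A pair $xy$ \emph{fits} in $b$ if $(x,b)$ and $(y,b)$ are vacant and not in $Q$. Let $\Omega(P,Q)$ be the set of packings obtainable from $P$ by repeatedly moving an assigned edge to a layer in which it fits. A pair is \emph{rigid} for $(P,Q)$ if it fits in no layer of any member of $\Omega(P,Q)$. Copies of rigid pairs never move, and slots in $Q$ stay vacant. Moreover:
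\begin{itemize}
\item[($*$)] a slot covered in $P$ by a copy of a non-rigid pair is vacant in some member of $\Omega(P,Q)$.
\end{itemize}
Indeed, make moves until the pair fits somewhere. Either this copy moves on the way, or we can move it at the end.

Consider the triples $(P,Q,C)$ in which
\begin{itemize}
\item $P$ is a largest packing that omits a copy of $p_0$, and $Q$ is a set of vacant slots;
\item $p_0\subseteq C\subseteq M$, and all pairs inside $C$ are rigid; and
\item $|Q|$ is less than the number of rigid pairs that meet $C$.
\end{itemize}
Since $p_0$ fits nowhere in such a packing, there is a triple with $Q=\varnothing$ and $C=p_0$. Choose a triple with $|Q|+|C|$ as large as possible, and put $c=|C|$. No vertex outside $C$ forms rigid pairs with all of $C$. So the number $E$ of rigid pairs with exactly one end in $C$ satisfies
\begin{equation}\label{EQ}
E\le(c-1)(m-c),\qquad |Q|\le E+\binom c2-1\le(c-1)(m-c/2)-1 .
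\end{equation}

Call a layer $b$ \emph{open} at $v$ if $v$ is not blocked in $b$, $(v,b)\notin Q$, and $(v,b)$ is not covered by a copy of a rigid pair. We claim that no layer $b$ is open at two vertices $x,y\in C$. Otherwise, by ($*$), the slot $(x,b)$ is vacant in some $P'\in\Omega(P,Q)$. Put $Q'=Q\cup\{(x,b)\}$. Then $\Omega(P',Q')\subseteq\Omega(P,Q)$, so rigid pairs remain rigid for $(P',Q')$. As $xy$ is rigid for $(P,Q)$, the slot $(y,b)$ is covered in every member of $\Omega(P',Q')$. By ($*$), the pair covering it in $P'$ is rigid for $(P',Q')$. That pair was not rigid for $(P,Q)$, because $b$ is open at $y$. Thus $(P',Q',C)$ is a better triple, which proves the claim.

Now count the slots $(v,b)$ with $v\in C$ and $b$ open at $v$. One copy of $p_0$ is unassigned, so by \eqref{EQ} there are at least
\[
c(\Delta-d)-\mu\big(c(c-1)+E\big)+2-|Q|\ \ge\ cs+\mu(m-c)-(c-1)(m-c/2)+3
\]
of them. By the claim there are at most $\Delta-\beta$, where $\beta=\lambda(m-2)$ if $c=2$ and $\beta=0$ otherwise. Since $s-\mu=\lambda N(N-3)/2\ge d-\lambda$, it follows that
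\[
(c-1)(d-\lambda-m+c/2)+3\le d-\beta .
\]
For $c=2$ this says that $\lambda(m-3)\le m-4$, which is false. For $c\ge3$ the second factor on the left is positive, and we get $d\le2\lambda+2m-6\le2\lambda(m-2)$. This is false because $d\ge3\lambda(m-2)$. So a feasible coloring exists.

\step{III} Let $m\ge7$, and choose a feasible coloring $\omega$ that minimizes $\sum_j\max\{0,-\ell_j\}$. The numbers $\ell_j$, $g_j$ and $g_j(v)$ now refer to $\omega$. Suppose that $\ell_a<0$ for some color $a$.

We grow a set $\Gamma$ of pairs. Each $p\in\Gamma$ comes with a color $b(p)$ and a feasible coloring $\omega_p$ in which $b(p)$ has room at both ends of $p$. Start with all pairs $p$ at both ends of which $a$ has room in $\omega$, setting $b(p)=a$ and $\omega_p=\omega$. If $p\in\Gamma$ has a copy of color $b$ in $\omega$, let $\omega_{p,b}$ be obtained from $\omega_p$ by recoloring that copy with $b(p)$. If in $\omega_{p,b}$ the color $b$ has room at both ends of a pair $p'\notin\Gamma$, add $p'$ to $\Gamma$, with $b(p')=b$ and $\omega_{p'}=\omega_{p,b}$. Continue until no pair can be added.

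By induction, $\omega_{p,b}$ is feasible, and $b$ has room in it at both ends of $p$. It arises from $\omega$ by taking some distinct pairs $p'$, added no later than $p$, and recoloring one copy of each with $b(p')$. The net effect on the numbers $\ell_j$ is to add one to $\ell_a$ and subtract one from $\ell_b$.

Let $R$ consist of $a$ and all colors that $\omega$ uses on copies of pairs in $\Gamma$. By the choice of $\omega$, every $b\in R$ has $\ell_b\le0$. So by \eqref{ell},
\begin{equation}\label{room}
g_b\ge r_b\tau\quad(b\in R),\qquad g_a\ge r_a\tau+2 .
\end{equation}
We also have the following.
\begin{itemize}
\item[($**$)] If $b\in R$ has room in $\omega$ at both ends of a pair, then that pair is in $\Gamma$.
\end{itemize}
This is clear for $b=a$. Otherwise let $p$ be the first pair added to $\Gamma$ that has a copy of color $b$. No pair $p'$ added up to that time has $b(p')=b$. Hence $b$ has at least as much room at each vertex in $\omega_{p,b}$ as in $\omega$, and ($**$) follows.

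Choose a vertex $x$ maximizing $\sum_{b\in R}g_b(x)$, and call the maximum $\phi$. Then $1\le\phi\le s$. Let $X$ consist of $x$ and all $z$ with $xz\in\Gamma$, and put $t=m-|X|$. Let $F$ be the set of colors in $R$ that, in $\omega$, have room at $x$ or appear on a copy of some $xz\in\Gamma$. Counting at $x$ gives
\[
\sum_{b\in F}r_b\ge\phi+\mu(m-1-t).
\]

Let $y\notin X$ and $b\in F$. If $b$ has room at $x$, then $g_b(y)=0$ by ($**$). If $b$ appears on $xz\in\Gamma$, then in $\omega_{xz,b}$ it has room at $x$, and hence none at $y$. In both cases $g_b(y)$ is at most the number of pairs $p\in\Gamma$ with $y\in p$ and $b(p)=b$. As $xy\notin\Gamma$, we obtain
\begin{equation}\label{vertexbounds}
\sum_{b\in F}g_b(y)\le m-2\quad(y\notin X),\qquad \sum_{b\in F}g_b(v)\le\phi\quad(v\in X).
\end{equation}
We deduce that
\begin{equation}\label{fan}
\big(\phi+\mu(m-1-t)\big)\tau+2\le\phi(m-t)+t(m-2).
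\end{equation}
If $a\in F$, this follows by summing \eqref{room} and \eqref{vertexbounds}. If $a\notin F$, note that $a$ has room at two vertices $u,u'$, since $g_a>r_a$. Then $b(uu')=a$, and the bound in \eqref{vertexbounds} improves by one at each of $u$ and $u'$. So \eqref{fan} holds in this case too.

Some $b\in R$ has room at $x$. By ($**$) it has room only in $X$, so \eqref{room} gives $m-t\ge\tau$. We may therefore replace $\phi$ by $s$ in \eqref{fan}, obtaining
\[
\mu\tau(m-1-t)+2\le s(m-t-\tau)+t(m-2),\qquad 0\le t\le m-\tau .
\]
Both sides are affine in $t$, so it is enough to refute this at the two endpoints. At $t=0$ the right side is $\mu m(m-1)/3\le\mu\tau(m-1)$, which is less than the left side. At $t=m-\tau$ the left side is at least $m^2(m-3)/9+2$ and the right side is at most $2m(m-2)/3$. Their difference is at least $(m^3-9m^2+12m+18)/9$, which is positive for $m\ge7$. This contradiction shows that all $\ell_j\ge0$, and Lemma \ref{detach} completes the proof.
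\end{proof}

The following obstruction is well known; for $h=3$ see \cite[Lemma 3.2]{BR}.

\begin{lemma}\label{sharp}
For every $h\ge3$ there are infinitely many $m$ such that conditions \textup{(i)--(iii)} of Section \ref{s2} are not sufficient when $n=2m-1$.
\end{lemma}

\begin{proof}
Let $m>1$ and $m\equiv1\pmod{h(h-1)}$, and take $\lambda=1$ and all $r_j=h$. Then $h$ divides both $d$ and $\Delta$, and $K_m^h$ has an $h$-factorization by Baranyai's theorem. In an embedding, each of its $d/h$ colors would need $m-1$ hyperedges inside the $m-1$ new vertices. But there are only $\binom{m-1}h=(m-h)d/h$ such hyperedges.
\end{proof}

\section{Embedding colorings of $h$-uniform hypergraphs}\label{s4}

In this section we prove the bound $2m$ for larger hyperedges.

\begin{theorem}\label{all}
For every $h\ge4$ there is an $n_0=n_0(h)$ such that the following holds for all $m\ge h$, $n\ge\max\{2m,n_0\}$, $\lambda$ and $\mathbf r$. A $k$-hyperedge-coloring of $\lambda K_m^h$ can be embedded in an $\mathbf r$-factorization of $\lambda K_n^h$ if and only if
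\begin{itemize}
\item[(i)] $h\mid r_jn$ for $1\le j\le k$,
\item[(ii)] $\sum_jr_j=\lambda\binom{n-1}{h-1}$, and
\item[(iii)] $d_j(v)\le r_j$ for each vertex $v$ and $1\le j\le k$.
\end{itemize}
\end{theorem}

\begin{proof}
The necessity is as in Theorem \ref{three}. For the sufficiency, assume that $N\in\{m,m+1\}$. Choose constants
\[
1/n_0\ll1/L\ll\eps\ll\eta\ll\theta\ll\kappa\ll\gamma\ll1/h,
\]
each sufficiently small in terms of those to its right, with $L$ an integer and $\eps$ rational. The constant $c_0>0$ below and the constants in $O(\cdot)$ depend only on $h$. The symbols $o(\cdot)$ and $\Omega(\cdot)$ refer to $m\to\infty$ with all the above constants except $n_0$ fixed, uniformly in $\lambda$ and $\mathbf r$.

\step{I} We first split the colors into layers. For each color $j$, list the vertices of $M$ with $v$ repeated $r_j-d_j(v)$ times in succession, and deal the list cyclically into $r_j$ sets. This gives $\Delta$ \emph{layers} $b$, each with a set $U_b\subseteq M$. Each vertex lies outside $U_b$ for exactly $d$ layers. The sets of one color differ in size by at most one, and the numbers $q_b=(N+|U_b|)/h$ sum to $T_j$ over the layers of color $j$.

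A color and its layers are \emph{small} if $|U_b|\le\gamma m$ for all these layers, and \emph{large} otherwise. Thus $|U_b|\ge\gamma m-1$ for large $b$.

By Lemma \ref{detach}, it suffices to find a partition $\cP_b$ of each $U_b$ into parts of size at most $h-1$ such that every nonempty $S$ with $|S|\le h-1$ is a part in exactly $\mu_{|S|}$ layers, and the layers of color $j$ have at most $T_j$ parts in total. The last condition is automatic for small colors, where $|U_b|\le q_b$.

\step{II} We construct a fractional solution, working inside one $h$-set $X\subseteq M$ at a time. For $0\le i\le h-1$ put $\nu_i=\mu_i\binom{m-1}{h-1}/\binom{m-i}{h-i}$, so that $\nu_i\ge d$. For $v\in X$, Vandermonde's identity gives
\begin{equation}\label{nu}
\sum_{v\in I\subsetneq X}\nu_{|I|}=\Delta-d,\qquad \sum_{I\subsetneq X}\nu_{|I|}=\frac{\Delta n}m-d .
\end{equation}
For a layer $b$, put $F=X\cap U_b$ and $f=f_b=|F|$. If $f<h$, define
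\[
t_b^X(I)=\frac fh\,2^{1-f}+\Big(1-\frac fh\Big)\mathbf 1_{I=F}+\Big(\frac Nm-1\Big)\mathbf 1_{I=\varnothing}\qquad(I\subseteq F).
\]
Weights of sets not contained in $U_b$ are always zero. Then
\begin{equation}\label{local}
\sum_{I\ni v}t_b^X(I)=1\quad(v\in F),\qquad \sum_It_b^X(I)=\frac Nm+\frac fh .
\end{equation}

For $I\subsetneq X$, let $\Lambda(I)$ be the sum of $t_b^X(I)$ over the layers with $f_b<h$. Each vertex of $X\setminus I$ is missed by $d$ layers, so
\[
\sum_{b:\,I\subseteq U_b}\frac{h-f_b}{h-|I|}\le d .
\]
For $\varnothing\ne I\subseteq F$ we have $t_b^X(I)\le(1-\frac1h)\frac{h-f}{h-|I|}$, unless $I=F$ is a single vertex, when $t_b^X(I)=1$. Indeed, $t_b^X(I)\le1/h$ if $I\ne F$, and $t_b^X(F)\le1-1/h$ if $f\ge2$. Let $p_X(v)\le d$ be the number of layers with $X\cap U_b=\{v\}$. It follows that
\begin{equation}\label{slack}
d-\Lambda(I)\ge\frac dh\quad(|I|\ge2),\qquad d-\Lambda(\{v\})\ge\frac{d-p_X(v)}h .
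\end{equation}
Similarly $t_b^X(\varnothing)\le(h-f)/h+N/m-1$. At most $hd$ layers have $f_b<h$, so
\[
\Lambda(\varnothing)\le d+hd(N/m-1)\le d(N/m)^h\le\nu_0 .
\]

By \eqref{basic}, the number $\Delta_X$ of layers with $X\subseteq U_b$ is at least $\Delta-hd>0$. For these layers put
\[
t_b^X(I)=\big(\nu_{|I|}-\Lambda(I)\big)/\Delta_X\ge0\qquad(I\subsetneq X),
\]
and $t_b^X(X)=0$. Summed over all layers, the right sides of \eqref{local} give the right sides of \eqref{nu}. Hence \eqref{local} holds for these layers too. Since $\Delta=O(d)$, the definitions and \eqref{slack} show that for every layer,
\[
t_b^X(I)\ge c_0\quad(I\subseteq F,\ 2\le|I|<h),\qquad t_b^X(\{v\})\ge c_0\big(1-p_X(v)/d\big)\quad(v\in F).
\]

For $|S|\le h-1$ define
\[
w_b(S)=\binom{m-1}{h-1}^{-1}\sum_{X\supseteq S}t_b^X(S),\qquad \pi_b=\sum_{S\ne\varnothing}w_b(S).
\]
These weights have the following properties.
\begin{itemize}
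\item[(W1)] $\sum_bw_b(S)=\mu_{|S|}$; \ $\sum_{S\ni v}w_b(S)=1$ for $v\in U_b$; \ and $\pi_b\le q_b$.
\item[(W2)] For distinct $x,y\in U_b$ we have $w_b(xy)\ge c_0/m$. If $b$ is small, then $w_b(xy)\ge2.1/(m-1)$.
\item[(W3)] For $\alpha\in\{\theta,\gamma/8\}$, all but at most $2\alpha m$ vertices $v$ satisfy $w_b(\{v\})\ge c_0\alpha$ for every $b$ with $v\in U_b$.
\end{itemize}
Property (W1) follows from \eqref{local} and the definition of $\nu_i$. For (W2), note that $\binom{m-2}{h-2}/\binom{m-1}{h-1}=(h-1)/(m-1)$. If $b$ is small, a proportion $1-O(\gamma)$ of the sets $X\supseteq\{x,y\}$ have $F=\{x,y\}$, and for these $t_b^X(xy)=1-1/h$. Now use $(h-1)^2/h\ge9/4$.

For (W3), put $u_b=|U_b|/m$, so that $\sum_b(1-u_b)=d$. The average of $p_X(v)$ over $X\ni v$ is
\[
\bar p(v)=\sum_{b:\,v\in U_b}\binom{m-|U_b|}{h-1}\Big/\binom{m-1}{h-1}\le(1+o(1))\sum_{b:\,v\in U_b}(1-u_b)^2,
\]
and $w_b(\{v\})\ge c_0(1-\bar p(v)/d)$ for $v\in U_b$. Suppose that $\zeta m=\lceil2\alpha m\rceil$ vertices have $\bar p(v)>(1-\alpha)d$. Summing over them and using $\min\{u,\zeta\}(1-u)\le\zeta(1-\zeta)$, we get
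\[
(1-\alpha)\zeta d\le(1+o(1))\sum_b\min\{u_b,\zeta\}(1-u_b)^2\le(1+o(1))\zeta(1-\zeta)d,
\]
a contradiction. This proves (W3).

Call a vertex \emph{ordinary} if it satisfies the inequality in (W3) with $\alpha=\theta$.

\step{III} We round the weights. For a layer $b$ and a set $C\subseteq M$ of size $L$ or $L+1$, put
\[
w_{b,C}(S)=\binom{|C|-1}{h-1}^{-1}\sum_{S\subseteq X\subseteq C}t_b^X(S).
\]
By \eqref{local}, the total weight is $1$ at each vertex of $U_b\cap C$, and at most $(h-1)/(L-1)$ at each pair. The weights are rational. Apply Theorem \ref{kahn} to the hypergraph with $Dw_{b,C}(S)$ copies of each $S$ with $2\le|S|<h$, for a suitable large $D$. Choose one of the matchings uniformly at random, and discard its members with suitable probabilities. This gives a random family of disjoint sets that contains each such $S$ with probability exactly $(1-\eps)w_{b,C}(S)$. Complete it by singletons to a partition of $U_b\cap C$.

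Fix a partition of $M$ into \emph{cells} of sizes $L$ and $L+1$. Independently for each layer $b$, apply a uniformly random permutation of $M$ to this partition, and then perform the above experiment independently in each cell. Let $\cP_b$ be the resulting partition of $U_b$. Given the size of the cell $C$ containing $v$, each $h$-set containing $v$ lies in $C$ with probability $\binom{|C|-1}{h-1}/\binom{m-1}{h-1}$. Therefore
\begin{equation}\label{marg}
\Pr(S\in\cP_b)=(1-\eps)w_b(S)\quad(|S|\ge2),\qquad \Pr(\{v\}\in\cP_b)\ge w_b(\{v\}).
\end{equation}
In particular,
\begin{equation}\label{mean}
\mathbb E\big(|U_b|-|\cP_b|\big)=(1-\eps)\big(|U_b|-\pi_b\big).
\end{equation}

Let $b$ be large. By (W2), and (W3) with $\alpha=\gamma/8$, the expected numbers of singletons and of pairs in $\cP_b$ are at least $4\kappa m$. Given the cells, each of these counts, and also $|\cP_b|$, is a sum of independent variables bounded by $L+1$. Its conditional expectation changes by $O(L)$ when two vertices are interchanged. By the inequalities of Hoeffding and Azuma (see \cite{McD}), the following holds with probability $1-e^{-\Omega(m)}$.
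\begin{itemize}
\item[(P0)] $\big||\cP_b|-\pi_b\big|\le2\eps m$, and $\cP_b$ has at least $3\kappa m$ singletons and at least $3\kappa m$ pairs.
\end{itemize}
Condition each large layer on (P0). The layers stay independent, and probabilities concerning one layer change by at most $e^{-\Omega(m)}$. We claim that with positive probability all of the following hold.
\begin{itemize}
\item[(P1)] Each $S$ with $2\le|S|<h$ is a part in at least $(1-2\eps)\mu_{|S|}$ and at most $\mu_{|S|}$ layers.
\item[(P2)] Each vertex is a singleton in at most $\mu_1$ small layers.
\item[(P3)] The sum of $|\cP_b|-\pi_b$ over the small layers is nonnegative.
\item[(P4)] Let $x_1,\dots,x_i$ be distinct vertices, let $A_1,\dots,A_i\subseteq M$ have size at least $\kappa m$, and let $Y$ be a set of ordinary vertices other than the $x_l$, where $2i+|Y|\le2h-2$. Then in at least $\eta\Delta$ large layers every $y\in Y$ is a singleton and every $x_l$ lies in a part $\{x_l,z_l\}$ with $z_l\in A_l$.
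\end{itemize}
By \eqref{mean} and Markov's inequality, (P3) holds with probability at least $\eps$. We show that each of the others holds with probability $1-o(1)$.

For (P1) this follows from (W1), \eqref{marg} and Chernoff's bound, since $\mu_{|S|}\ge\lambda m$ and $\Delta\le\lambda n^h$.

For (P2), let $B$ be the set of small layers containing $v$, and put $\xi=\sum_{b\in B}(|U_b|-1)/(m-1)$. Then
\[
|B|-\xi=\sum_{b\in B}\frac{m-|U_b|}{m-1}\le d,\qquad\text{while}\qquad \mu_1\ge\lambda\binom m{h-1}\ge d+m .
\]
So there is nothing to prove if $\xi\le m$. Otherwise, by (W2), the expected number of layers of $B$ in which $v$ is not a singleton is at least $2\xi$. With probability at least $1-e^{-m/4}$ this number is at least $\xi$, as required.

For (P4), note that $\sum_b|A\setminus U_b|=d|A|$ for every $A\subseteq M$. So at most $10d/9$ layers have $|U_b\cap A|<|A|/10$. Apply this to $M$, to the sets $A_l$, and to the singletons $\{x_l\}$ and $\{y\}$, $y\in Y$. These are at most $2h-1$ sets, and $\frac{10}9(2h-1)2^{1-h}\le\frac{35}{36}$. Hence at least $\Delta/36$ layers contain a tenth or more of each of these sets, and all such layers are large.

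In such a layer, before conditioning, each of the $i+|Y|$ required events has probability at least $c_0\theta$, by (W2), (W3) and \eqref{marg}. The cells containing the $i+|Y|$ specified vertices are distinct with probability $1-o(1)$. Since cells have bounded size, their joint distribution is within $o(1)$, in total variation, of the product of their distributions. So the events all occur with probability at least $(c_0\theta)^{2h}-o(1)\ge72\eta$, also after conditioning. By Chernoff's bound, (P4) fails for a given choice of data with probability at most $e^{-\eta\Delta/4}$. There are $2^{O(m)}$ choices and $\Delta\ge\binom{n-1}3$, so the claim follows.

Fix partitions satisfying (P0)--(P4).

\step{IV} We insert the traces that are still missing. If $2\le|S|<h$ and $S$ is a part in $\mu_{|S|}-t$ layers, we say that $t$ copies of $S$ are \emph{missing}. By (P1), each vertex lies in at most $2\eps\Delta$ missing traces, so at most $\eps m\Delta$ are missing in all. By \eqref{basic}, a vertex that lies in $t$ missing traces is a singleton in exactly $\mu_1+t$ layers. We never change a small layer. So by (P2), a vertex of a missing trace is always a singleton in some large layer.

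In this step and the next we perform a sequence of operations. Each \emph{involves} at most $h$ layers, all large, and at most $2h$ vertices, and it changes only parts made of these vertices in these layers. A vertex is \emph{busy} once it has been involved in $\sqrt\eps\Delta$ operations, and a layer is \emph{busy} once it has been involved in $\sqrt\eps m$ operations. A vertex is \emph{available} if it is ordinary and not busy. We shall verify that
\begin{itemize}
\item[(B)] there are $O(\eps m\Delta)$ operations, each vertex is involved in $O(\sqrt\eps\Delta)$ of them, and each layer is involved in $O(\theta m)$ of them.
\end{itemize}
As long as (B) holds, there are $O(\sqrt\eps m)$ busy vertices and $O(\sqrt\eps\Delta)$ busy layers. This has two consequences. First, by (P0) and (W3), every large layer still has at least $2\kappa m$ singletons and $2\kappa m$ pairs made of available vertices. Second, the part containing a given vertex has changed in only $O(\sqrt\eps\Delta)$ layers. So for any data as in (P4), the conclusion holds for the \emph{current} partitions of at least $\eta\Delta/2$ large layers that are not busy.

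Let $S=\{x_1,\dots,x_i\}$ be missing. For each $l$ choose a large layer $a_l$ in which $x_l$ is a singleton. If $x_l$ is ordinary, choose one that is not busy, using (P4) with $Y=\{x_l\}$ and no other data. Let $A_l$ be the set of available singletons of $a_l$ outside $S$. By (P4) there is a large layer $c$, not busy and different from all $a_l$, with parts $\{x_l,z_l\}$, where $z_l\in A_l$ for $1\le l\le i$. In $c$, replace these parts by $S$ and the singletons $\{z_l\}$. In each $a_l$, join $x_l$ and $z_l$ into a pair. This uses one more copy of $S$, and leaves the number of uses of every other set of size at least two unchanged.

Repeat this until nothing is missing. A busy vertex is involved again only as a member of a missing trace, hence at most $2\eps\Delta$ more times. A busy layer is involved again only when it loses a singleton that is not ordinary. No such singleton is ever created, so this happens at most $2\theta m$ times. Thus (B) holds throughout this step, and at its end every $S$ is a part in exactly $\mu_{|S|}$ layers.

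\step{V} It remains to correct the numbers of parts. By (P0) and the bounds in step (IV), we now have
\begin{equation}\label{dev}
\big||\cP_b|-\pi_b\big|=O(\theta m)\quad(b\text{ large}),\qquad \sum_{b\text{ large}}\big||\cP_b|-\pi_b\big|=O(\eps m\Delta).
\end{equation}
Let $n_j$ and $\Pi_j$ be the sums of $|\cP_b|$ and of $\pi_b$ over the layers of color $j$. By (W1), $\Pi_j\le T_j$ and $\sum_jn_j=\sum_j\Pi_j$. So by (P3), the sum of $n_j-\Pi_j$ over the large colors is at most zero.

Suppose that a large color $j$ has $n_j>T_j$. Then another large color $j'$ has $n_{j'}<\Pi_{j'}\le T_{j'}$. Choose a layer $a$ of color $j$ with $|\cP_a|>\pi_a$, and a layer $b$ of color $j'$ with $|\cP_b|<\pi_b$. Choose a pair $\{y,y'\}\in\cP_b$ of available vertices, and an available singleton $x\notin\{y,y'\}$ of $a$. Let $A$ be the set of available singletons of $a$ other than $x,y,y'$. By (P4) there is a large layer $c\ne a,b$, not busy, with parts $\{y\}$, $\{y'\}$ and $\{x,z\}$ for some $z\in A$.

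Join $x$ and $z$ in $a$. In $c$, split $\{x,z\}$ and join $y$ and $y'$. In $b$, split $\{y,y'\}$. Every set is used as often as before. The layer $a$ loses one part, $b$ gains one, and the number of parts in $c$ is unchanged.

Since the $T_j$ are integers, we still have $n_j\ge T_j\ge\Pi_j$ and $n_{j'}\le T_{j'}$. So when this operation is repeated, no color ever appears in both roles. A large layer $b$ therefore gains or loses a part at most $\big||\cP_b|-\pi_b\big|+1$ times, with $|\cP_b|$ as in \eqref{dev}. It serves as the third layer only while it is not busy, and only available vertices are involved. Thus \eqref{dev} shows that (B) continues to hold. The process ends with $n_j\le T_j$ for every color, and Lemma \ref{detach} completes the proof.
\end{proof}

\end{document}
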